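# Absence of the Dyson Singularity in Chiral Disordered Systems above One Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove an upper bound on the band-center singularity of square, cubic and hypercubic lattices with independent nearest-neighbor random hopping. In every dimension $d\ge2$ the integrated density of states obeys $\mathcal N(E)=o(|\ln E|^{-1-d/2})$ as $E\to0$. The result covers real off-diagonal disorder of zero mean and logarithmic off-diagonal disorder of any strength $W$. For the latter we also obtain $\mathcal N(E)\le C_d\,(W/|\ln E|)^{1+d/2}$, uniformly in $W\ge1$. Dyson's law $\mathcal N(E)\propto|\ln E|^{-2}$ is therefore confined to one dimension, although numerical work had suggested that strong disorder restores it in two (2D) and three (3D) dimensions. The proof removes the singularity by an imaginary gauge transformation and shows that the gauge function carries too little entropy to produce many small eigenvalues.

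## I. INTRODUCTION

A tight-binding Hamiltonian which only connects the two sublattices of a bipartite lattice has chiral symmetry. Its levels form pairs $\pm E$, and disorder can make the density of states (dos) $\rho(E)$ singular at the band center. For a chain with random hoppings Dyson [1] found
$$
\rho(E)\propto\frac1{|E|\,\big|\ln|E|\big|^{3}},\qquad 
\mathcal N(E)=\int_0^E\rho(E')\,dE'\propto\frac1{|\ln E|^{2}} . \tag{1}
$$
Kotowski and Virág [2] proved this law for the integrated dos (idos) of general chains, with a prefactor proportional to the variance of the logarithm of the hopping. The small eigenvalues of a chain are controlled by a random walk, the logarithm of the zero-energy solution [2,3].

The situation above one dimension is less clear. In 2D, field theory [4] and strong-disorder arguments [5] predict $\rho(E)\sim|E|^{-1}\exp(-c|\ln|E||^\kappa)$, with $\kappa=1/2$ and $\kappa=2/3$ respectively. The second value also follows from a weak-disorder analysis [6]. Evangelou and Katsanos [7] studied square and cubic lattices numerically. For hoppings of zero mean they found a weak singularity. For hoppings whose logarithms are spread over a width $W$, their fitted exponents and a tridiagonalization of the Hamiltonian led them to argue that the one-dimensional Dyson behavior extends to 2D and 3D at large $W$. Dyson-like forms have since been reported for 2D lattices with vacancies [8], and recent data for bond disorder still admit more than one fit [9].

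Little has been proved about the size of the singularity for $d\ge2$. The Wegner estimate for random hopping [10] degenerates at $E=0$. The determinant argument of Craig and Simon [11] shows that $\ln|E|$ is integrable with respect to the dos, which gives $\mathcal N(E)=o(1/|\ln E|)$. We know of no stronger published bound, and this one allows singularities much larger than Eq. (1).

We address three questions:

(i) Can the square or the cubic lattice show the singularity of Eq. (1) at some disorder strength?

(ii) How strong can the singularity be, as a function of $d$ and $W$?

(iii) How much of it is due to variations in the amplitude of the zero-energy solution?

The answer to (i) is no, and (ii) is answered by the upper bounds of Section II. For (iii), we show in Section III that rescaling the sites by the zero-energy amplitudes leaves an idos bounded by a power of $E$. The logarithm of the rescaling is a random surface, which we study in Section IV. In Section V we bound the idos by the entropy of this surface.

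The picture of a random surface linked to dimer covers is due to Motrunich, Damle and Huse [5], who used it heuristically. Our bounds are compatible with the forms predicted in [4–6] but do not establish them.

## II. THE CHIRAL HAMILTONIAN AND THE BOUND ON ITS IDOS

We consider the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, even $L\ge4$ and $V=L^d$ sites. The sublattices are $A$ and $B$. A bond is always written $e=xy$ with $x\in A$ and $y\in B$. The Hamiltonian is
$$
H=\begin{pmatrix}0&K\\K^\dagger&0\end{pmatrix}, \tag{2}
$$
where $K_{xy}=t_e$ for each bond $e=xy$ and all other entries vanish.

The hoppings $t_e$ are independent, real or complex. Their laws do not depend on $L$ and are invariant under translations by $2\mathbb Z^d$. We assume that for some $0<\alpha\le1$, $C_0<\infty$ and $W\ge1$,
$$
\sup_{z\in\mathbb C}\mathbb P\big(|t_e-z|\le\varepsilon|t_e|\big)\le C_0\varepsilon^\alpha,
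\qquad
\mathbb P\big(\big|\ln|t_e|\big|>Wu\big)\le C_0e^{-u} \tag{3}
$$
for all $\varepsilon,u>0$.

Both ensembles of [7] satisfy Eq. (3) with $\alpha=1$ and $C_0=3$:

- *Zero mean* disorder has $t_e$ uniform in $[-\frac12,\frac12]$, and we take $W=1$.
- *Logarithmic* disorder has $\ln t_e$ uniform in $[-W/2,W/2]$. A width below one only requires a larger $C_0$.

The assumptions also cover Gaussian hoppings, random fluxes, the $\pi$-flux model with continuous bond disorder, and anisotropic or dimerized versions of these.

The eigenvalues of $H$ are $\pm s_i$, where $s_i$ are the singular values of $K$. We define
$$
\mathcal N_L(E)=V^{-1}\,\mathbb E\,\#\{i:s_i\le E\},\qquad \mathcal N(E)=\lim_{L\to\infty}\mathcal N_L(E).
$$
Cutting the lattice into cubes of even side $k$ is a perturbation of rank $O(V/k+Vk/L)$. Hence the limit exists, uniformly in $E$ and in the laws of the hoppings.

Throughout, $c$, $C$, $C_1,C_2,\dots$ and $\beta$ are positive constants depending only on $d$, $\alpha$ and $C_0$. In particular they do not depend on $L$ or $W$.

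**Theorem.** *Let $d\ge2$ and assume Eq. (3). Then*
$$
\mathcal N(E)\le C\left(\frac{W}{|\ln E|}\right)^{1+d/2}\qquad\text{for all }0<E<1, \tag{4}
$$
*and*
$$
\lim_{E\to0}\ |\ln E|^{1+d/2}\,\mathcal N(E)=0 . \tag{5}
$$

In 3D, Eq. (4) already excludes Dyson's law. In 2D it has exactly Dyson's exponent, and Eq. (5) is needed.

We record two estimates for a single bond. Let $(\mu,\nu)\ne(0,0)$ be complex numbers. The first condition in Eq. (3) gives
$$
\mathbb P\big(|\nu t_e|\ge R\,|\mu+\nu t_e|\big)\le C_0R^{-\alpha}. \tag{6}
$$
Next put $\xi=\ln\big(|\mu+\nu t_e|/(|\mu|+|\nu|)\big)$. Comparing both numerator and denominator with $|\mu|+|\nu t_e|$, we find
$$
|\xi|\le\big|\ln|t_e|\big|+\ln\Big(1+\frac{2|\nu t_e|}{|\mu+\nu t_e|}\Big).
$$
Therefore, uniformly in $\mu$ and $\nu$,
$$
\mathbb E\,e^{c|\xi|/W}\le C. \tag{7}
$$

## III. THE ZERO-ENERGY GAUGE

### A. The rescaled spectrum

The periodic lattice has a Hamiltonian cycle. Removing one site of each sublattice from this cycle leaves paths with even numbers of sites. So the lattice has a dimer cover both before and after such a removal, and $\det K$ and all its cofactors are nonzero polynomials in the hoppings. By Eq. (3) the hoppings have no atoms. Thus, almost surely, $G=K^{-1}$ exists and has no vanishing entry.

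Choose $y_0\in B$ uniformly at random, independently of the hoppings. Define
$$
a_x=|G_{y_0x}|,\qquad a_y=\Big(\max_{x\sim y}|t_{xy}|\,a_x\Big)^{-1},\qquad 
\widetilde K_{xy}=a_xK_{xy}a_y , \tag{8}
$$
where $x\sim y$ denotes neighbors. All entries of $\widetilde K$ have modulus at most one. Let $\tilde s_i$ be its singular values.

**Lemma 1.** *There is $\beta\in(0,1)$ such that for all $\theta>0$*
$$
\mathbb E\,\#\{i:\tilde s_i\le\theta\}\le CV\theta^\beta,\qquad
\mathbb E\sum_i\ln\Big(1+\frac\theta{\tilde s_i}\Big)\le CV\theta^\beta . \tag{9}
$$

*Proof.* Since $\partial G_{y_0x}/\partial t_{x'y}=-G_{y_0x'}G_{yx}$, the entries of $\widetilde K^{-1}$ are logarithmic derivatives:
$$
\big|(\widetilde K^{-1})_{yx}\big|
=\max_{x'\sim y}\frac{|G_{y_0x'}\,t_{x'y}\,G_{yx}|}{|G_{y_0x}|}
=\max_{x'\sim y}\left|\frac{t_{x'y}}{G_{y_0x}}\frac{\partial G_{y_0x}}{\partial t_{x'y}}\right| .
$$
By Cramer's rule, $G_{y_0x}$ is a ratio of two affine functions of any one hopping. Applying Eq. (6) to both, with the other hoppings fixed, gives
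$$
\mathbb P\big(|(\widetilde K^{-1})_{yx}|>R\big)\le CR^{-\alpha}\qquad\text{for all }x,y. \tag{10}
$$
This plays the role of the a priori bound of Aizenman and Molchanov [12] for diagonal disorder.

Fix an integer $k\ge2$. If $k\le L$, partition the lattice into boxes with sides between $k$ and $2k$. If $k>L$, take the whole lattice as one box. Call a site interior if all its neighbors lie in its own box. The fraction of other sites is at most $2d/k$.

Put $R=k^{(2d+1)/\alpha}$. Call a box good if $|(\widetilde K^{-1})_{yx}|\le R$ for all $x,y$ in it. By Eq. (10), a box fails to be good with probability at most $C/k$.

Let $u$ be a vector supported on the interior $B$ sites of one good box. Then $\widetilde Ku$ is supported in that box, and $u=\widetilde K^{-1}\widetilde Ku$ gives
$$
\|u\|\le(2k)^dR\,\|\widetilde Ku\|.
$$
Different boxes give orthogonal images. The inequality therefore holds on the span of all such vectors, whose expected codimension is at most $CV/k$. By the min-max principle, the expected number of $\tilde s_i$ below $((2k)^dR)^{-1}$ is at most $CV/k$.

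This proves the first bound, with $1/\beta=d+(2d+1)/\alpha$. The second follows from
$$
\sum_i\ln(1+\theta/\tilde s_i)=\int_0^\infty\#\{i:\tilde s_i\le s\}\,\frac{\theta\,ds}{s(s+\theta)} .\qquad\square
$$

### B. The dimer covers

We define the *gauge surface* by
$$
\varphi_x=W^{-1}\ln a_x\quad(x\in A),\qquad \varphi_y=-W^{-1}\ln a_y\quad(y\in B).
$$
Adding a constant to $\varphi$ leaves $\widetilde K$ unchanged. Because $y_0$ is uniform, the law of the differences of $\varphi$ is invariant under $2\mathbb Z^d$.

Put $\sigma_e=-\ln|\widetilde K_e|\ge0$ and $\tau_e=\big|\ln|t_e|\big|/W$. Then $W(\varphi_y-\varphi_x)=\sigma_e+\ln|t_e|$. Since $W\ge1$,
$$
-\tau_e\le\varphi_y-\varphi_x\le\sigma_e+\tau_e . \tag{11}
$$
The left inequality controls one sign of the gradient on every bond. We now control the other sign on a dimer cover.

**Lemma 2.** *For every $b\ge1$ there are a random dimer cover $M_b$ and random variables $\Delta_e^b\ge0$, with $\mathbb E\Delta^b_e\le Ce^{-\beta b}$, such that*
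$$
\varphi_x-\varphi_y\le3b+\Delta^b_e\quad\text{for all }e,\qquad
\varphi_y-\varphi_x\le3b+\Delta^b_e\quad\text{for }e\in M_b. \tag{12}
$$

*Proof.* Give each bond the integer cost $n_e=\lfloor(\sigma_e-b)_+\rfloor$. Let $n$ be the least total cost of a dimer cover, and choose $M_b$ uniformly among the minimizers. Consider the polynomial
$$
P(z)=\det\big(\widetilde K_e\,z^{n_e}\big).
$$
Its expansion over dimer covers shows that it is divisible by $z^n$.

On the circle $\ln|z|=1$, an entry with $n_e=0$ equals $\widetilde K_e$, and any other entry differs from $\widetilde K_e$ by at most $2e^{-b}$. The matrix thus differs from $\widetilde K$ by at most $4d\,e^{-b}$ in norm. The maximum principle for $P(z)/z^n$ gives
$$
\prod_i\tilde s_i=|P(1)|\le e^{-n}\prod_i\big(\tilde s_i+4d\,e^{-b}\big).
$$
By Eq. (9), $\mathbb E\,n\le CVe^{-\beta b}$. Translation invariance then gives $\mathbb E[n_e\mathbf 1_{e\in M_b}]\le Ce^{-\beta b}$ for each bond.

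Set $\Delta_e^b=(\tau_e-b)_++n_e\mathbf 1_{e\in M_b}$. Its mean is at most $Ce^{-\beta b}$ by Eq. (3). Since $\sigma_e\le b+1+n_e$, Eq. (12) follows from Eq. (11). $\square$

The two one-sided bounds combine because every site has $2d$ neighbors. For any function $u$ on the sites and any dimer cover $M$,
$$
\sum_e(u_y-u_x)=2d\sum_{e\in M}(u_y-u_x).
$$
It follows that
$$
\sum_e|u_y-u_x|\le2\sum_e(u_x-u_y)_++2d\sum_{e\in M}(u_y-u_x)_+ . \tag{13}
$$
Taking $u=\varphi$ and $M=M_1$, and using translation invariance, we obtain
$$
\mathbb E\,|\varphi_x-\varphi_y|\le C\qquad\text{for every bond.} \tag{14}
$$

## IV. THE GAUGE SURFACE ON LARGE SCALES

From now on $r\ge2$ and $L\ge4r$ are powers of two. For a cube $Q$ of side $r$, let $Q^*$ be the concentric cube of side $3r$, and put
$$
m_Q=r^{-d}\sum_{v\in Q}\varphi_v,\qquad g_Q=r^{-d}\sum_{e\subset Q^*}|\varphi_x-\varphi_y| .
$$
By Eq. (14), $\mathbb E g_Q\le C$, and $\mathbb E|m_Q-m_{Q'}|\le Cr$ for adjacent cubes $Q,Q'$.

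### A. The absence of spikes

For $d\ge2$, a bound on the mean gradient still allows high narrow spikes. We exclude them by an iteration in the manner of De Giorgi [13].

**Lemma 3.** *For every $\Lambda\ge1$ there is a random variable $Y_Q\ge0$, with $\mathbb EY_Q\le Ce^{-\beta\Lambda}$, such that*
$$
\max_{v\in Q}|\varphi_v-m_Q|\le C_3\,r\,(\Lambda+g_Q+Y_Q). \tag{15}
$$

*Proof.* Fix $v\in Q$. Let $D_\ell$ be the ball of radius $\ell$ about $v$ in the maximum norm, and let $\langle\cdot\rangle_\ell$ denote the average over it. Note that $D_r\subset Q^*$.

Take $\ell\in\{2,4,\dots,r\}$, a level $\lambda\in\mathbb R$ and $b\ge1$. Put
$$
w=(\varphi-\lambda)_+,\qquad \chi_{v'}=\min\{1,\,(2-2|v'-v|_\infty/\ell)_+\},\qquad u=\chi w .
$$
The function $u$ varies only across bonds inside $D_\ell$. Since $w$ is a nondecreasing 1-Lipschitz function of $\varphi$, for either sign we have
$$
\big(\pm(u_x-u_y)\big)_+\le\big(\pm(\varphi_x-\varphi_y)\big)_++2|w_x|/\ell .
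$$
Equations (12) and (13) now give
$$
\sum_e|u_x-u_y|\le C\ell^{d-1}X,\qquad
X=\langle w\rangle_\ell+\ell b+\ell^{1-d}\sum_{e\subset Q^*}\Delta_e^b .
$$

Let $p=d/(d-1)$. The Sobolev inequality on $\mathbb Z^d$ states that $\|u\|_p\le\sum_e|u_x-u_y|$ for finitely supported $u$. As $\chi=1$ on $D_{\ell/2}$, we get $\langle w^p\rangle_{\ell/2}\le(C_1X)^p$. For any $s>0$ we have $(w-s)_+\le w^ps^{1-p}$. Taking $s=C_2X$ with $C_2$ large enough yields
$$
\big\langle(\varphi-\lambda-C_2X)_+\big\rangle_{\ell/2}\le X/2 . \tag{16}
$$

We iterate Eq. (16) for $0\le j<J=\log_2r$, with
$$
\ell_j=2^{-j}r,\qquad b_j=\Lambda+2^{j/2},\qquad\lambda_0=m_Q,\qquad\lambda_{j+1}=\lambda_j+C_2X_j .
$$
Write $X_j=\omega_j+\zeta_j$, where $\omega_j=\langle(\varphi-\lambda_j)_+\rangle_{\ell_j}$. Then $\omega_{j+1}\le(\omega_j+\zeta_j)/2$, so
$$
\sum_{j\le J}\omega_j\le2\omega_0+\sum_{j<J}\zeta_j .
$$
Since $\ell_J=1$,
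$$
\varphi_v\le\lambda_J+3^d\omega_J\le m_Q+C\Big(\omega_0+\sum_{j<J}\zeta_j\Big).
$$
The $L^1$ Poincaré inequality on $Q^*$ gives $\omega_0\le Crg_Q$. Moreover $\sum_j\zeta_j\le C\Lambda r+rY_Q$, where
$$
Y_Q=\sum_{j\ge0}2^{j(d-1)}\,r^{-d}\sum_{e\subset Q^*}\Delta_e^{b_j}.
$$
By Lemma 2, $\mathbb EY_Q\le Ce^{-\beta\Lambda}$. This proves the upper bound on $\varphi_v$.

For the lower bound, repeat the argument with $\min(\varphi-\lambda,0)$, which is also a nondecreasing 1-Lipschitz function of $\varphi$. Its modulus replaces $w$ in the averages, and the level is lowered at each step. $\square$

### B. The local slopes

Let $Q_z=rz+[0,r)^d$ for $z\in\mathbb Z^d$, and abbreviate $m_z=m_{Q_z}$ and $g_z=g_{Q_z}$. Denote the unit vectors by $\mathbf e_i$. For an integer $q\ge2$, let $\mathcal E_{q,r}$ be the event that
$$
\Big|m_z-m_0-\sum_{i=1}^dz_i\,(m_{\mathbf e_i}-m_0)\Big|<r
\quad\text{and}\quad g_z<g_0+1 \tag{17}
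$$
for all $z\in\{0,\dots,q-1\}^d$.

**Lemma 4.** *There is a sequence of sizes $L_n\to\infty$, all powers of two, such that for every $q$*
$$
\lim_{r\to\infty}\ \liminf_{n\to\infty}\ \mathbb P_{L_n}(\mathcal E_{q,r})=1 .
$$

*Proof.* Extend the gradient of $\varphi$ periodically to $\mathbb Z^d$. By Eq. (14) its laws are tight. Along a subsequence they converge to the law of a gradient field which is stationary under $2\mathbb Z^d$. The limit field is integrable by Fatou's lemma.

Apply the $L^1$ mean ergodic theorem to this field. As $r\to\infty$, the average of $\varphi_{v+\mathbf e_i}-\varphi_v$ over a cube of side $r$ converges in $L^1$ to an invariant random variable $h_i$. By stationarity, the convergence is uniform in the position of the cube.

The quantity $(m_{z+\mathbf e_i}-m_z)/r$ is the mean of $r$ such averages, so it converges to $h_i$ for every $z$. In the same way, $g_z$ converges in $L^1$ to a limit independent of $z$. Hence, for the limit field, the probability of Eq. (17) tends to one.

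For fixed $q$ and $r$, Eq. (17) is an open condition on finitely many gradients. The portmanteau theorem completes the proof. $\square$

## V. THE SINGULARITY AT THE BAND CENTER

### A. The entropy inequality

Partition the lattice into the cubes $Q_z$. By a *family of windows* we mean random intervals $[\psi_Q^-,\psi_Q^+]$, one for each cube, which contain all the values of $\varphi$ on that cube. We require that the family takes countably many values, so that it has a Shannon entropy.

**Lemma 5.** *Suppose that a family of windows has entropy at most $\varepsilon V$, where $\varepsilon>0$. Suppose also that the expected length of a window, averaged over the cubes, is at most $\Gamma-r$. Then*
$$
\mathcal N_L\big(e^{-2W\Gamma}\big)\le\frac C\Gamma\Big(\sqrt\varepsilon+\varepsilon+e^{-\beta r}\Big). \tag{18}
$$

*Proof.* For a positive diagonal matrix $\eta=(\eta_v)$, expansion in principal minors gives
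$$
F(\eta):=\ln\det(\eta+iH)=\ln\sum_{\substack{S\subset A,\ T\subset B\\|S|=|T|}}|\det K_{S,T}|^2\prod_{v\notin S\cup T}\eta_v . \tag{19}
$$
Thus $F$ is nondecreasing and convex in the variables $\ln\eta_v$. For deterministic $\eta$ put $f(\eta)=\mathbb EF(\eta)$.

We also write $F(0)=\ln|\det K|^2$ and $f(0)=\mathbb EF(0)$. This mean is finite: $\ln|\det\widetilde K|$ is integrable by Lemma 1, and $\sum_v\ln a_v$ is integrable by Eq. (14).

We shall compare $F$ and $f$ at the random point
$$
\eta^*_x=e^{-W(r+2\psi^+_Q)}\quad(x\in Q\cap A),\qquad
\eta^*_y=e^{-W(r-2\psi^-_Q)}\quad(y\in Q\cap B).
$$

*Step 1: $F(\eta^*)$ is small.* The windows contain $\varphi$, so $a_v^2\eta_v^*\le e^{-r}$ at every site. Multiply $\eta^*+iH$ on both sides by the diagonal matrix $(a_v)$. By the monotonicity in Eq. (19),
$$
0\le F(\eta^*)-F(0)\le\sum_i\ln\big(1+e^{-2r}/\tilde s_i^2\big).
$$
Lemma 1 then gives
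$$
\mathbb EF(\eta^*)\le f(0)+CVe^{-\beta r}. \tag{20}
$$

*Step 2: $f(\eta^*)$ is large.* The function $f$ is convex in $\ln\eta$ and invariant under $2\mathbb Z^d$. Averaging $\ln\eta^*$ over these translations therefore cannot increase $f$.

Each cube contains equally many sites from each coset of $2\mathbb Z^d$, so the averaged field is constant on $A$ and constant on $B$. By Eq. (19), only the sum of these two constants matters. Hence
$$
f(\eta^*)\ge f\big(e^{-W(r+\bar\psi)}\mathbf 1\big),
$$
where $\bar\psi$ is the average length of the windows. Jensen's inequality and monotonicity give $\mathbb Ef(\eta^*)\ge f(e^{-W\Gamma}\mathbf 1)$. Therefore
$$
\mathbb Ef(\eta^*)-f(0)\ge\mathbb E\sum_i\ln\big(1+e^{-2W\Gamma}/s_i^2\big)\ge2W\Gamma\,V\,\mathcal N_L\big(e^{-2W\Gamma}\big). \tag{21}
$$

*Step 3: $F$ is concentrated at each deterministic $\eta$.* Fix all hoppings except $t_e$. By Eq. (19),
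$$
e^F=\sum_j|\mu_j+\nu_jt_e|^2,
$$
where we omit terms that vanish identically. Put $Z=\sum_j(|\mu_j|+|\nu_j|)^2$ and $p_j=(|\mu_j|+|\nu_j|)^2/Z$. With $\xi_j$ as in Eq. (7), concavity of the logarithm and the triangle inequality give
$$
2\sum_jp_j\xi_j\le F-\ln Z\le2\big|\ln|t_e|\big| .
$$

Let $\mathbb E_e$ denote the average over $t_e$. By Eqs. (3) and (7) and convexity, $\mathbb E_e\exp(c|F-\ln Z|/W)\le C$. Consequently
$$
\mathbb E_e\exp\big(\gamma(\mathbb E_eF-F)/W\big)\le e^{C\gamma^2}\qquad(0<\gamma\le c),
$$
uniformly in $\eta$ and in the other hoppings.

Now reveal the $dV$ hoppings one at a time. By independence and Jensen's inequality, each martingale difference obeys the same conditional bound. Hence
$$
\mathbb E\exp\big(\gamma(f(\eta)-F(\eta))/W\big)\le e^{C\gamma^2V}. \tag{22}
$$

*Step 4: the cost of choosing $\eta^*$.* We use the entropy bound on selection bias, as in [14]. Let $\pi$ be the probability mass function of $\eta^*$. By Eq. (22),
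$$
\mathbb E\Big[\pi(\eta^*)\,e^{\gamma(f(\eta^*)-F(\eta^*))/W}\Big]
\le\sum_\eta\pi(\eta)\,\mathbb E\,e^{\gamma(f(\eta)-F(\eta))/W}\le e^{C\gamma^2V}.
$$
Apply Jensen's inequality, use $-\mathbb E\ln\pi(\eta^*)\le\varepsilon V$, and take $\gamma=\min(c,\sqrt\varepsilon)$. This gives
$$
\mathbb E\big[f(\eta^*)-F(\eta^*)\big]\le WV\big(C\gamma+\varepsilon/\gamma\big)\le CWV\big(\sqrt\varepsilon+\varepsilon\big). \tag{23}
$$
Equations (20), (21) and (23) prove Eq. (18). $\square$

### B. The bound at arbitrary disorder strength

We now prove Eq. (4). We use two standard facts: entropy is subadditive, and an integer-valued variable $X$ has entropy at most $C\ln(2+\mathbb E|X|)$. The second follows by comparison with a two-sided geometric law.

Order the cubes so that consecutive ones are adjacent. Fix the additive constant in $\varphi$ by setting $m_Q=0$ on the first cube. Take the windows
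$$
I_Q=\Big[\,r\big\lfloor\min\nolimits_Q\varphi/r\big\rfloor,\ r\big\lceil\max\nolimits_Q\varphi/r\big\rceil\,\Big]. \tag{24}
$$
By Lemma 3 with $\Lambda=1$, their expected length is at most $Cr$.

In units of $r$ the endpoints are integers. The endpoints of the first window, and the differences between endpoints of consecutive windows, have expected modulus at most $C$. The total entropy is therefore at most $CV/r^d$.

Lemma 5 applies with $\Gamma=C_4r$ and $\varepsilon=Cr^{-d}$. Letting $L\to\infty$, we obtain
$$
\mathcal N\big(e^{-2C_4Wr}\big)\le Cr^{-1-d/2}\qquad(r=2,4,8,\dots).
$$
Since $\mathcal N$ is monotone and at most $1/2$, Eq. (4) follows.

### C. The absence of the Dyson singularity

To prove Eq. (5) we reduce the entropy per cube. The surface is nearly affine across many cubes, so most windows can be predicted from a few numbers.

Let $\Lambda$ be a large power of two and put $q=\Lambda^2$. Take $r$ large depending on $\Lambda$. Then take $L=L_n$ from Lemma 4, with $n$ large depending on both. Group the cubes into blocks of $q^d$ cubes. Within a block, label them by $z\in\{0,\dots,q-1\}^d$.

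For each block we record the integers
$$
i_0=\lfloor m_0/r\rfloor,\qquad k_i=\big\lfloor q\,(m_{\mathbf e_i}-m_0)/r\big\rfloor\quad(1\le i\le d),\qquad j_0=\lceil g_0\rceil .
$$
They determine a predicted window for the cube $z$, with
$$
\text{center }\ r\Big(i_0+\frac{k\cdot z}{q}\Big),\qquad
\text{half-length }\ r\big[d+2+C_3(\Lambda+j_0+2)\big]. \tag{25}
$$
Call the cube *regular* if this window contains all its values of $\varphi$. We use Eq. (25) on regular cubes and Eq. (24) on the others. The expected length of the resulting window is at most $C\Lambda r$.

Suppose that Eq. (17) holds in the block. Then the center in Eq. (25) is within $(d+2)r$ of $m_z$, and $g_z<j_0+1$. If also $Y_{Q_z}\le1$, Lemma 3 shows that the cube is regular. By Lemma 4, translation invariance and Markov's inequality, each cube is irregular with probability at most
$$
\delta=Ce^{-\beta\Lambda}.
$$

The entropy has two parts.

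*The blocks.* Order the blocks so that consecutive ones are adjacent, and normalize $\varphi$ by $m_0=0$ in the first. Record each $i_0$ through its difference from the preceding one. By Eq. (14), these differences and the integers $k_i$ and $j_0$ have expected modulus at most $Cq$. Each block contributes entropy at most $C\ln q$.

*The cubes.* For each cube we record whether it is regular. If it is not, we also record the endpoints of $I_Q$ in units of $r$, relative to $i_0$. These two integers have expected modulus at most $Cq$. Conditionally on irregularity, which has some probability $p\le\delta$, their expected modulus is at most $Cq/p$. The cube therefore contributes at most
$$
-p\ln p-(1-p)\ln(1-p)+Cp\ln(2+Cq/p)\le C\delta\ln(q/\delta).
$$

Adding the two parts, the entropy per site is at most
$$
Cr^{-d}\big[q^{-d}\ln q+\delta\ln(q/\delta)\big]\le Cr^{-d}\Lambda^{-2d}\ln\Lambda=:\varepsilon .
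$$
Apply Lemma 5 with $\Gamma=C_5\Lambda r$. Let $n\to\infty$, and then let $r\to\infty$ through powers of two. We find
$$
\limsup_{r\to\infty}\ \Gamma^{1+d/2}\,\mathcal N\big(e^{-2W\Gamma}\big)\le C\Lambda^{-d/2}\sqrt{\ln\Lambda}.
$$
Consecutive values of $\Gamma$ differ by a factor of two, so monotonicity gives
$$
\limsup_{E\to0}\ \Big(\frac{|\ln E|}{W}\Big)^{1+d/2}\mathcal N(E)\le C\Lambda^{-d/2}\sqrt{\ln\Lambda}.
$$
The constant does not depend on $\Lambda$. Letting $\Lambda\to\infty$ proves Eq. (5) and completes the proof of the Theorem. $\square$

## VI. DISCUSSION

We have bounded the band-center singularity for independent off-diagonal disorder in all dimensions $d\ge2$. For the two real ensembles of Evangelou and Katsanos [7], at every disorder strength,
$$
\mathcal N_{2D}(E)=o\big(|\ln E|^{-2}\big),\qquad \mathcal N_{3D}(E)=o\big(|\ln E|^{-5/2}\big).
$$
Together with the result for chains [1,2], this shows that these ensembles obey Dyson's law if and only if $d=1$. This answers question (i). Any saturation of the variance of the tridiagonal matrix elements, as observed in [7], therefore does not carry Eq. (1) over to the square or cubic lattice.

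On question (ii), the exponent of $1/|\ln E|$ improves from the value $1$ given by the Craig–Simon argument to $1+d/2$. For logarithmic disorder with $W\ge1$, the constant in Eq. (4) depends only on $d$. In 3D the idos thus falls below any given multiple of the one-dimensional form $W^2/|\ln E|^2$ once $|\ln E|/W$ exceeds a threshold independent of $W$. Increasing the disorder does not widen the range of $|\ln E|/W$ in which that form could hold.

Question (iii) is answered by Lemma 1. After the rescaling of Eq. (8) the idos is at most $CE^\beta$, so any stronger singularity comes from the gauge surface. In a chain this surface is a random walk, which needs a length of order $\Gamma^2$ to change by $\Gamma$. In $d$ dimensions, Section V describes it to accuracy $\Gamma$ with vanishing entropy per volume $\Gamma^d$. This is why $d=2$ is the borderline case of our argument.

The Theorem is an upper bound, and we do not claim that it is sharp. It allows the leading factor $1/|E|$ in the dos, which the forms of [4–6] share with Eq. (1), and so it does not conflict with fitted exponents close to one at large $W$. It does not determine $\kappa$ in 2D or decide whether the dos is bounded in 3D. Lattices with vacancies violate Eq. (3) and are not covered.

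## REFERENCES

[1] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[2] M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017).

[3] T. P. Eggarter and R. Riedinger, Phys. Rev. B **18**, 569 (1978); D. Markovic and H. Schulz-Baldes, arXiv:2609.28688.

[4] R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991); R. Gade, Nucl. Phys. B **398**, 499 (1993).

[5] O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. B **65**, 064206 (2002).

[6] C. Mudry, S. Ryu and A. Furusaki, Phys. Rev. B **67**, 064202 (2003).

[7] S. N. Evangelou and D. E. Katsanos, *Spectral statistics in chiral-orthogonal disordered systems*, arXiv:cond-mat/0206089.

[8] V. Häfner *et al.*, Phys. Rev. Lett. **113**, 186802 (2014); S. Sanyal, K. Damle and O. I. Motrunich, Phys. Rev. Lett. **117**, 116806 (2016).

[9] *Bond disorder and vacancies on hyperbolic lattices*, arXiv:2612.39763.

[10] F. Klopp and S. Nakamura, J. Math. Phys. **44**, 4975 (2003).

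[11] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] E. De Giorgi, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) **3**, 25 (1957).

[14] D. Russo and J. Zou, *Controlling bias in adaptive data analysis using information theory*, AISTATS (2016); A. Xu and M. Raginsky, *Information-theoretic analysis of generalization capability of learning algorithms*, NeurIPS (2017).
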